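\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Li}{{\rm Li}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\pp}{{\mathfrak p}}

\begin{document}

\title{Arguments of polylogarithms in integration in finite terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the algebraic extension in the Liouville principle for
polylogarithms. Over an elementary field dilogarithms need no extension.
Over a general field one explicit extension serves all dilogarithmic
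integrals, and it cannot always be omitted. In arbitrary order, finitely
many arguments suffice for all integrands from a finitely generated ring,
and over an elementary field the arguments needed in high orders lie in
the field itself. For trilogarithms, removing the extension is equivalent
to the rigidity conjecture for the Bloch group.
\end{abstract}

\section{Introduction}

Liouville's theorem is useful because it tells us where to look for an
integral. If $F$ is a differential field with algebraically closed
constant field $C$ and $f\in F$ has an elementary integral, then
$$
f=Dv_0+\sum c_i\frac{Dv_i}{v_i}
$$
with $c_i\in C$ and with the $v_i$ in $F$ itself. Algebraic functions
disappear because a sum of conjugate logarithms is the logarithm of a
norm. Polylogarithms have no such property.

Baddoura \cite{Bad06} proved a Liouville principle for dilogarithms in
towers without algebraic steps, and considered higher orders in
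\cite{Bad11}. Kaur and Srinivasan \cite{KS19,KS21} simplified and extended
his theorem, again for transcendental towers. Hebisch \cite{Heb} admitted
algebraic steps. His main theorem says that if $f\in F$ has a
dilogarithmic integral, then the dilogarithms can be taken to occur
linearly, with arguments in \emph{some} algebraic extension of $F$. This
extension depends on $f$ and is not controlled. Hebisch suggests in
\cite[Section 6]{Heb} that, once algebraic constants have been adjoined,
the arguments of polylogarithms can be found in $F$.

We show that this suggestion is false for general $F$, in every order
(Theorem \ref{sharp}). For dilogarithms it becomes true when $F$ is
replaced by an explicit extension independent of $f$, and this extension
is trivial when $F$ is an elementary or polylogarithmic extension of
$C(x)$ (Theorem \ref{dilog}). Our main result, Theorem \ref{finite},
treats all orders at once. It gives one finite set of arguments for all
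integrands in a finitely generated ring. For elementary fields it proves
the suggestion in all sufficiently high orders, and hence on a subspace of
finite codimension. We do not settle the remaining orders. Already in order
three the question is equivalent to a well known open conjecture (Theorem
\ref{trilog}).

We encode integrals by tensors, as in \cite{Zag,Gon,Heb}, and study them
with the differential forms of Ax \cite{Ax} and Rosenlicht \cite{Ros}.
Orders two and three rest on transfer maps from \cite{Mil} and \cite{Rud}.
For high orders we determine the support of a graded module, a strategy
familiar from the study of Chen ranks \cite{CS}. The main new step is to
read the arguments off the poles of a generating series of single-valued
polylogarithms.

\section{Setup and preliminaries}

All fields contain a fixed algebraically closed field $C$ of
characteristic zero, and $F$ is a differential field with derivation $D$
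and constant field $C$. We call $F(\theta_1,\dots,\theta_r)$ a
\emph{polylogarithmic extension of order $n$} if each $\theta=\theta_i$ is
algebraic over the preceding field or satisfies one of
$$
D\theta=\theta Du,\qquad D\theta=\frac{Du}{u},\qquad
D\theta=\frac{D(1-u)}{1-u}\,v^{m-1}.
$$
Here $u,v$ lie in the preceding field, $Dv=Du/u$ and $2\le m\le n$.
Integrals of the last kind and the classical functions $\Li_m$ can be
expressed through each other \cite[Section 2]{Heb}. An extension without
such steps is \emph{elementary}. We say that $f$ has an integral of order
$n$ if it has a primitive in an extension of order $n$. For a tower of
given shape this is a finite system of differential equations and
inequations. So we may work inside a differential closure $\UU$ of $F$,
whose constant field is again $C$.

For a field $K$ put $V_K=C\otimes_{\mathbb Z}(K^*/C^*)$ and let $[u]$ be
the class of $u\in K^*$. If $K\subset K'$ then $V_K\subset V_{K'}$. If the
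extension is Galois, taking norms shows that $V_K$ is the space of
invariants. The map $\dlog[u]=du/u$ extends linearly to $V_K$. Fix a linear
map $L:V_\UU\to\UU$ with $DL[u]=Du/u$ and put $\log u=L[u]$. We abbreviate
$K[L(V_K)]$ to $K[L]$.

Let $S(W)$ be the symmetric algebra of a subspace $W\subset V_K$. A
\emph{$q$-form over $W$} is an element of $S(W)\otimes\Lambda^qW$, viewed as
a polynomial differential form. The exterior derivative of such forms is
denoted by $\delta$, and closed $1$-forms and $2$-forms are exact. A linear
functional $\phi$ gives a contraction $\iota_\phi$ and a directional
derivative $\partial_\phi=\delta\iota_\phi+\iota_\phi\delta$. Thus a closed
$2$-form is over $W$ if and only if it is killed by $\iota_\phi$ for all
$\phi\in W^\perp$. Given a basis $(w_j)$, we write $\partial_j$ for the
partial derivatives. A $2$-form has \emph{order $n$} if its coefficients
are homogeneous of degree $n-2$. The elements of $\Lambda^2W$ which
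multiply the individual monomials will be called its \emph{bivectors}.

For $h\in K-\{0,1\}$ put
$$
\langle h\rangle_n=\frac{[h]^{n-1}}{(n-1)!}\,\delta[1-h],\qquad
\{h\}_n=\delta\langle h\rangle_n .
$$
Then $\partial_\phi\{h\}_n=\phi([h])\{h\}_{n-1}$ and $\{h\}_1=0$. Let
$P_n(K)$ be the span of the $\{h\}_n$, and $P(K)=\bigoplus_{n\ge2}P_n(K)$.
Let $Q(K)$ be the space of closed $2$-forms over $V_K$ whose bivectors are
killed by $\Lambda^2\dlog:\Lambda^2V_K\to\Omega^2_{K/C}$. Clearly
$P(K)\subset Q(K)$. Both spaces are graded and stable under all
$\partial_\phi$.

\begin{lemma}\label{ros}
Let $k\subset K$ with $k$ algebraically closed, and let $w_j\in V_K$ be
linearly independent modulo $V_k$. If $a_j\in k$ and $\sum a_j\dlog w_j$ is
exact in $\Omega_{K/k}$, then all $a_j=0$.
\end{lemma}
\begin{proof}
Otherwise the sum is $\sum b_i\,du_i/u_i$, with $u_i$ multiplicatively
independent modulo $k^*$ and $b_i\in k$ not all zero. Choosing a basis $e_l$
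of the group generated by the $b_i$, we rewrite it as $\sum e_l\,dt_l/t_l$,
where the $t_l$ are nontrivial power products of the $u_i$. By
\cite[Proposition 4]{Ros} such a form, with the $e_l$ linearly independent
over $\mathbb Q$, is exact only if all $t_l$ are algebraic over $k$. This is
a contradiction.
\end{proof}

The next lemma is the usual specialization, also used in \cite{Heb}.

\begin{lemma}\label{spec}
Let $K$ be finitely generated over $k$. Assume that $k$ is algebraically
closed or that $K/k$ is purely transcendental. There is a retraction
$\lc:K^*\to k^*$ such that for every $h\ne0,1$ one of
$$
\lc(1-h)=1-\lc h,\quad \lc h=1,\quad \lc(1-h)=1,\quad \lc(1-h)=-\lc h
$$
holds. It maps $P_n(K)$ to $P_n(k)$. In particular an element of $P_n(K)$
which is over $V_k$ belongs to $P_n(k)$.
\end{lemma}
\begin{proof}
A smooth $k$-point of a model embeds $K$ in $k((t_1))\cdots((t_m))$. The
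leading coefficient of a Laurent series satisfies the alternative, and the
alternative is preserved by composition. In the last three cases $\{h\}_n$
is mapped to zero.
\end{proof}

\begin{lemma}\label{over}
Let $k\subset K$ with $k$ algebraically closed, and let $\sigma\in Q(K)$ have
order $n$. Each of the following implies that $\sigma$ is over $V_k$:
\begin{itemize}
\item[(a)] $\iota_\phi\iota_\psi\sigma=0$ for all $\phi,\psi\in V_k^\perp$;
\item[(b)] $n\ge3$ and $\partial_\phi\sigma$ is over $V_k$ for all
$\phi\in V_k^\perp$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $\delta\iota_\phi\iota_\psi\sigma=
\iota_\psi\partial_\phi\sigma-\iota_\phi\partial_\psi\sigma$. Under (b) this
vanishes, and $\iota_\phi\iota_\psi\sigma$ is homogeneous of positive degree.
So (b) implies (a). Under (a) every bivector of $\sigma$ is congruent modulo
$\Lambda^2V_k$ to $\sum x_j\wedge w_j$, with $x_j\in V_k$ and $w_j$
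independent modulo $V_k$. Its image in $\Omega^2_{K/C}$ is zero. Contract
this relation with a $C$-derivation $\Delta$ of $k$, extended to $K$, and
project to $\Omega_{K/k}$. We get
$\sum\langle\Delta,\dlog x_j\rangle\dlog w_j=0$. By Lemma \ref{ros},
$\langle\Delta,\dlog x_j\rangle=0$ for all $\Delta$, and by the same lemma for
$C\subset k$ we get $x_j=0$. Hence $\iota_\phi\sigma=0$ for
$\phi\in V_k^\perp$.
\end{proof}

\section{Main results}

We consider formulas
\begin{equation}\label{form}
f=DE+\sum d_i\frac{D(1-h_i)}{1-h_i}\log(h_i)^{n_i-1},
\end{equation}
where $d_i\in C$, $h_i\in\bar F-\{0,1\}$, $n_i\ge2$, and $E$ is elementary over
$F$. If all $h_i$ lie in $K$, we say that $f$ has an integral \emph{with
arguments in $K$}. Put
$$
U=\{v\in V_{\bar F}: L(v)\in\bar F\}.
$$
This space records the linear combinations of logarithms which are
algebraic over $F$. The condition says that $DL(v)\in D\bar F$, so
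$\Gal(\bar F/F)$ acts on $U$. Let $F^{\log}$ be the fixed field of the kernel
of this action. It is the smallest algebraic extension $K$ of $F$ with
$U\subset V_K$. We will see that if the $h_i$ lie in an algebraic extension
$K$ of $F^{\log}$, then automatically $E\in K[L]$.

\begin{theorem}\label{dilog}
If $f\in F$ has an integral of order $2$, then \eqref{form} holds with all
$n_i=2$ and $h_i\in F^{\log}$. The extension $F^{\log}/F$ is finite if $F$ has
finite transcendence degree over $C$. If $F$ is a polylogarithmic (for
example elementary) extension of $C(x)$, $Dx=1$, then $F^{\log}=F$.
\end{theorem}

\begin{theorem}\label{sharp}
Let $F$ have finite transcendence degree over $C$, and let $h\in\bar F-C$
satisfy $\log h\in\bar F$. For every $n\ge2$ there is $f\in F$ with an
integral of order $n$ and with the following property. If $f$ has an
integral with arguments in an algebraic extension $K$ of $F$, then $K$
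contains a positive power of $h$.
\end{theorem}

So for such $F$ the field $F^{\log}$ in Theorem \ref{dilog} is the smallest
possible whenever $U$ is spanned by classes of single elements. Examples
with $F^{\log}\ne F$ are given in Section \ref{sec-dilog}.

\begin{theorem}\label{finite}
Let $F$ be finitely generated over $C$ as a field. There is a finite extension
$F'$ of $F$, equal to $F$ if $F$ is a polylogarithmic extension of $C(x)$, with
the following property. For every finitely generated $C$-algebra $R\subset F$
there are an integer $n_0$ and finite sets $H\subset F'$, $H_0\subset\bar F$
such that each $f\in R$ with a polylogarithmic integral, of any order,
satisfies \eqref{form} with
$$
h_i\in H\quad\text{if } n_i\ge n_0,\qquad\qquad
h_i\in H_0\quad\text{if } n_i<n_0 .
$$
Among these $f$, those having an integral with arguments in $F'$ form a
subspace of finite codimension.
\end{theorem}

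Let $\BB(K)$ be the $C$-vector space with generators $(h)$, $h\in K-\{0,1\}$,
modulo the five-term relations of the dilogarithm. The \emph{Bloch group}
$Z(K)$ is the kernel of the map $\BB(K)\to\Lambda^2(C\otimes K^*)$,
$(h)\mapsto h\wedge(1-h)$.

\begin{theorem}\label{trilog}
The following statements are equivalent.
\begin{itemize}
\item[(a)] If $F$ is a polylogarithmic extension of $C(x)$ and $f\in F$ has an
integral of order $3$, then $f$ has an integral with arguments in $F$.
\item[(b)] The same holds for elementary extensions of $C(x)$ without
algebraic steps.
\item[(c)] The map $Z(C)\to Z(K)$ is onto for every field $K\supset C$.
\end{itemize}
\end{theorem}

For $C=\bar{\mathbb Q}$, statement (c) is the rigidity conjecture in
characteristic zero; see \cite{Sus86,Neu}.

\section{Symbol of an integral}

For $p\in S(V_\UU)$ let $p(L)\in\UU$ be the result of substituting $L(v)$ for
each $v$. For a $1$-form $\tau=\sum p_j\delta w_j$ put
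$\Psi(\tau)=\sum p_j(L)DL(w_j)$, and let $I(\tau)\in\UU$ be a primitive of
$\Psi(\tau)$. We have $\Psi(\delta p)=Dp(L)$. The terms of the sum in
\eqref{form} are multiples of $\Psi(\langle h_i\rangle_{n_i})$. A
polylogarithmic step has $D\theta=\Psi(\tau)$ with
$\tau=([u]+c)^{m-1}\delta[1-u]$ and $c\in C$; here $\delta\tau$ is a
combination of $\{u\}_2,\dots,\{u\}_m$.

We call $\sigma\in P(\bar F)$ a \emph{symbol} of $f$ if
\begin{equation}\label{symb}
f=DE+\Psi(\tau),\qquad E\in\bar F[L],
\end{equation}
for some, and hence every, $\tau$ over $V_{\bar F}$ with $\delta\tau=\sigma$.
Any expression of a symbol as a combination of forms $\{h_i\}_{n_i}$ gives a
formula \eqref{form}. Two symbols of $f$ differ by an element of
$$
N=\{\delta\tau\in Q(\bar F):\ \tau\text{ is over }V_{\bar F},\
I(\tau)\in\bar F[L]\}.
$$

Let $k$ be $C$ or $\bar F$, and let $U_k$ be $0$ or $U$ respectively. The
derivation $D$ acts on $\Omega=\Omega_{\UU/k}$ by
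$D(a\,db)=Da\,db+a\,dDb$. We use the standard fact that elements of a
differential module over $\UU$ which are killed by $D$ and independent over
$C$ are independent over $\UU$. (Apply $D$ to a shortest relation with one
coefficient equal to $1$.) Put
$$
\tau^\flat=\sum p_j(L)\dlog w_j,\qquad
\omega_\tau=dI(\tau)-\tau^\flat,\qquad
\omega_v=dL(v)-\dlog v ,
$$
and let $\Omega_0$ be the $\UU$-span of the $\omega_v$, $v\in V_\UU$. Choose a
basis $(w_j)$ adapted to $U_k\subset V_k\subset V_\UU$ and write
$\omega_j=\omega_{w_j}$. If $\delta\tau\in Q(\UU)$, then
\begin{equation}\label{ids}
d\tau^\flat=\sum\omega_j\wedge(\partial_j\tau)^\flat,\quad
D\omega_\tau=\sum\Psi(\partial_j\tau)\,\omega_j,\quad
\omega_{\delta p}=\sum(\partial_jp)(L)\,\omega_j .
\end{equation}
It is enough to check this for $k=C$. The first and third formulas follow
from $dL(w_j)=\omega_j+\dlog w_j$ and the definition of $Q$. The second
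follows from the first by Cartan's formula for the Lie derivative, since
$\omega_\tau$ and $\omega_j$ have zero contraction with $D$.

In particular $D\omega_v=0$. By Lemma \ref{ros}, $\omega_v=0$ exactly when
$v\in U_k$. So the $\omega_j$ with $w_j\notin U_k$ are independent over $\UU$,
and $k[L]$ is a polynomial ring in the $L(w_j)$ with $w_j\in V_k-U_k$.

\begin{lemma}\label{key}
Suppose that $\delta\tau\in Q(\UU)$, $b\in\UU$, $Db-\Psi(\tau)\in k$ and
$db-\tau^\flat\in\Omega_0$. Then $\delta\tau$ is over $V_k$. If $\tau$ itself
is over $V_k$, then $b\in k[L]$.
\end{lemma}
\begin{proof}
Write $db-\tau^\flat=\sum b_i\omega_i$, summing over $w_i\notin U_k$. Applying
$D$ gives $Db_i=\Psi(\partial_i\tau)$. Applying $d$ gives
$\sum\omega_i\wedge(db_i-(\partial_i\tau)^\flat)=0$. By Cartan's lemma
$$
db_i-(\partial_i\tau)^\flat=\sum_j e_{ij}\omega_j,\qquad e_{ij}=e_{ji}.
$$
So the pairs $(\partial_i\tau,b_i)$ satisfy the hypotheses, and we can use
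induction on the degree of $\tau$.

By induction and Lemma \ref{over}(b), the components of $\delta\tau$ of order
at least $3$ are over $V_k$. Adding $(\delta p,p(L))$ to $(\tau,b)$ preserves
the hypotheses. So for the first claim we may assume that
$\tau=\tau_0+\sum c_{ij}w_i\delta w_j$, with $\tau_0$ over $V_k$ and $(c_{ij})$
constant and antisymmetric. If $w_i\notin V_k$, then
$b_i-\sum_jc_{ij}L(w_j)$ is a constant. Hence $c_{ij}=e_{ij}$ for
$w_i,w_j\notin V_k$, and these $c_{ij}$ vanish by symmetry. Now Lemma
\ref{over}(a) applies to the component of order $2$.

Let $\tau$ be over $V_k$, so that $\tau^\flat=0$. If $\partial_i\tau=0$, in
particular if $w_i\notin V_k$, then $b_i\in C$. The other $b_i$ lie in $k[L]$
by induction. The form $\sum_{w_i\in V_k}b_i\,dL(w_i)$ is therefore closed,
and equals $dq$ with $q\in k[L]$. It follows that
$\sum_{w_i\notin V_k}b_i\dlog w_i$ is exact, so these $b_i$ vanish by Lemma
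\ref{ros}. Thus $d(b-q)=0$ and $b-q\in k$.
\end{proof}

Induction on the tower gives the following observation. If $K$ is a
polylogarithmic extension of $K_0$, then in $\Omega_{\UU/C}$
\begin{equation}\label{tower}
dK\subset\UU\,dK_0+\sum_{v\in V_K}\UU\,\omega_v+\sum_i\UU\,\omega_{\tau_i},
\end{equation}
where the $\tau_i$ are the forms attached to the polylogarithmic steps. Our
starting point is the next lemma, which for $n=2$ is the main theorem of
\cite{Heb}.

\begin{lemma}\label{exist}
If $f\in F$ has an integral of order $n$, then it has a symbol with
components of order at most $n$. In any formula \eqref{form} we have
$E\in\bar F[L]$.
\end{lemma}
\begin{proof}
Take $k=\bar F$ and let $Dg=f$. In $\Omega/\Omega_0$ the class of $dg$ is a
$\UU$-combination of the classes of the $\omega_{\tau_i}$. All these classes
are killed by $D$. So $dg\equiv\omega_\tau$ for a $C$-combination $\tau$ of the
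$\tau_i$. Lemma \ref{key} with $b=I(\tau)-g$ and Lemma \ref{spec} give
$\delta\tau\in P(\bar F)$. Change $\tau$ by an exact form so that it is over
$V_{\bar F}$. Then $b\in\bar F[L]$, which gives \eqref{symb}. In \eqref{form}
we have $dE\in\Omega_0$, and Lemma \ref{key} applies to $b=-E$.
\end{proof}

Part (a) below is a statement of Ax--Schanuel type; see \cite{BCFN} for
general results of this kind.

\begin{lemma}\label{indep}
\begin{itemize}
\item[(a)] If $v_i\in V_\UU$ are linearly independent and
$\delta\rho_j\in Q(\UU)$ are linearly independent, then the forms
$\omega_{v_i},\omega_{\rho_j}\in\Omega_{\UU/C}$ are independent over $\UU$.
\item[(b)] If $F$ has finite transcendence degree over $C$, then $U$ and $N$
are finite dimensional.
\item[(c)] If $F$ is a polylogarithmic extension of $C(x)$, then
$U\subset V_F$, and $N$ is spanned by the $\delta\tau_i$ coming from the
polylogarithmic steps.
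\end{itemize}
\end{lemma}
\begin{proof}
Take $k=C$. By Lemma \ref{key} the $\omega_{\rho_j}$ are independent over $C$
modulo $\Omega_0$. Their classes are killed by $D$, and (a) follows. If
$v\in U$, then $\omega_v\in\UU\,dF$. If $\delta\rho\in N$, then
$\omega_\rho\in\UU\,dF+\Omega_0$. Together with (a) this gives (b). For (c)
express these forms by \eqref{tower}. By \eqref{ids} we may keep only a set of
$\tau_i$ for which the $\delta\tau_i$ are independent. Contraction with $D$
shows that $dx$ does not occur, and (a) gives the claim.
\end{proof}

Let $K$ be an algebraic extension of $F^{\log}$. An element of $L(U)$ has
derivative in $K$, so it differs from its normalized trace by a constant.
Hence $L(U)\subset K$. Therefore $\gamma L(v)=L(\gamma v)$ defines an action of
$\Gal(\bar F/K)$ on $\bar F[L]$. It has finite orbits and commutes with $D$
and $\Psi$. If $\tau$ in \eqref{symb} is over $V_K$, then $E\in K[L]$. Indeed,
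the partial derivatives in the polynomial ring $\bar F[L]$ commute with $D$.
This gives $E\in\bar F[L(V_K)]+L(V_{\bar F})$, and $E$ differs from the average
of its conjugates by a constant.

Call a subspace $W\subset V_{\bar F}$ \emph{sufficient} if $U\subset W$ and
every element of $N$ is $\delta\rho$ with $\rho$ over $W$ and
$I(\rho)\in\bar F[L(W)]$. In case (b) of Lemma \ref{indep} there is a finite
dimensional sufficient subspace. In case (c) there is one inside $V_F$.

\begin{lemma}\label{shape}
Let $\sigma$ be a symbol of $f\in F$. Assume that $W$ is sufficient, or that
$W=U$ and $\sigma$ has order $2$. Let $K/F$ be algebraic with $W\subset V_K$.
Then $f$ has a symbol, involving only orders present in $\sigma$, of the form
\begin{equation}\label{linear}
\delta\Big(\tau_0+\sum_{j\ge1}w_j\tau_j\Big),
\end{equation}
where $w_j\in V_K$, all $\tau_j$ are over $W$, and $\delta\tau_j\in N$ for
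$j\ge1$.
\end{lemma}
\begin{proof}
Let $(w_j)$ be a basis of a complement of $W$ in $V_{\bar F}$.
Differentiating \eqref{symb} with respect to the variable $L(w_j)$ gives
\begin{equation}\label{partial}
D\frac{\partial E}{\partial L(w_j)}+\Psi(\partial_j\tau)=0.
\end{equation}
So $\partial_j\sigma\in N$, and $\partial_j\sigma=\delta\tau_j$ with $\tau_j$
over $W$ and $I(\tau_j)\in\bar F[L(W)]$. We take $\tau_j=0$ when
$\partial_j\sigma=0$, which is always the case in order $2$. The closed form
$\sigma-\delta\sum w_j\tau_j$ is killed by all $\partial_j$. Hence it equals
$$
\delta\tau_0+\sum\delta w_j\wedge\delta p_j+
\sum c_{ij}\,\delta w_i\wedge\delta w_j,
$$
with $\tau_0$ and $p_j$ over $W$ and $(c_{ij})$ constant and antisymmetric.
After adding $\delta p_j$ to $\tau_j$ we may take
$\tau=\tau_0+\sum w_j\tau_j+\sum c_{ij}w_i\delta w_j$. By \eqref{partial} the
second derivative of $E$ with respect to $L(w_i)$ and $L(w_j)$ is $-c_{ij}$.
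So $c_{ij}=0$. Finally we average over $\Gal(\bar F/K)$, which replaces each
$w_j$ by an element of $V_K$.
\end{proof}

\begin{lemma}\label{alphabet}
Let $F$ be finitely generated over $C$, let $W$ be sufficient and finite
dimensional, and let $K/F$ be finite with $W\subset V_K$. For every finitely
generated $C$-algebra $R\subset F$ there is a finite dimensional
$V\subset V_K$ such that every $f\in R$ with a polylogarithmic integral has a
symbol over $V$.
\end{lemma}
\begin{proof}
Choose a basis $v_l$ of $W$, and forms $\rho_i$ over $W$ such that the
$\delta\rho_i$ are a basis of $N$. By averaging, $I(\rho_i)\in K[L(W)]$.
Enlarge $R$ inside $K$ so that it is smooth with fraction field $K$,
$DR\subset R$, $L(U)\subset R$, $W$ lies in the span of classes of units, and
all $I(\rho_i)$ lie in $\tilde R=R[L(W)]$. The ring $\tilde R$ is a polynomial
ring over $R$. The forms $\omega_{v_l},\omega_{\rho_i}\in\Omega_{\tilde R/C}$
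are generically independent by Lemma \ref{indep}(a). After inverting one more
element of $R$, they are independent at the generic point of $\pp\tilde R$ for
every prime $\pp\subset R$ of height one.

Let $f\in R$ have the symbol $\sigma$ given by \eqref{linear}, and put
$q_j=I(\tau_j)\in\tilde R$ for $j\ge1$. The element $E+\sum q_jL(w_j)$ of
$K[L]$ has derivative in $K[L(W)]$. So it equals $E_0+L(w_0)$ with
$E_0\in K[L(W)]$ and $w_0\in V_K$, and
\begin{equation}\label{parts}
f=DE_0+DL(w_0)+\Psi(\tau_0)-\sum q_jDL(w_j).
\end{equation}
Let $\pp$ be a prime of height one with $D\pp\not\subset\pp$. Let $\nu$ be its
valuation, viewed as a functional on $V_K$, and let $\pi$ be a local
parameter. We claim that $\rho=\iota_\nu\sigma=\sum\nu(w_j)\tau_j$ is zero.

In the local ring $\OO$ of $\pp\tilde R$ the element $D\pi$ is a unit, and
$DL(w)\equiv\nu(w)D\pi/\pi$ modulo $\OO$. A pole of $E_0$ would give a
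multiple pole of $DE_0$, which \eqref{parts} excludes. Comparing simple poles
we get
$$
q=\sum\nu(w_j)q_j-\nu(w_0)\in\pi\OO,\qquad Dq=\Psi(\rho).
$$
Let $W_\nu$ consist of the $v\in W$ for which $\dlog v$ restricts to zero on
the divisor $\pi=0$. The bivectors of $\sigma$ vanish in $\Omega^2_{K/C}$, and
taking their residues gives $\rho\in S(W)\otimes W_\nu$. So
$\omega_\rho=dq-\rho^\flat$ restricts to zero on the divisor, that is, modulo
$\pi$ it is a multiple of $d\pi$. Its contraction with $D$ is zero, hence
$\omega_\rho\equiv0$ modulo $\pi$.

Write $\rho=\sum c_i\rho_i+\delta p$ with $p\in S(W)$. By \eqref{ids} and the
independence arranged above, all $c_i$ vanish and
$(\partial p/\partial v_l)(L)\in\pi\OO$. The same argument now applies to
$p_l=\partial p/\partial v_l$, with $(\delta p_l,p_l(L))$ in place of
$(\rho,q)$. Repeating it, we see that all derivatives of $p$ of positive order
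take values in $\pi\OO$. None of them can be a nonzero constant, so $p$ is
constant and $\rho=0$.

Thus $\sigma$ is over the common kernel $V\subset V_K$ of these $\nu$. For
$v\in V$ we have $DL(v)\in R$, because $D\pi/\pi$ is regular at $\pp$ when
$D\pp\subset\pp$. Along each boundary divisor of a normal projective
completion of $\operatorname{Spec}R$, the order of the pole of $Du/u$ is
bounded independently of $u$. So $DL(V)$ is finite dimensional. The kernel of
$DL$ lies in $U$, so $V$ is finite dimensional too.
\end{proof}

\section{Dilogarithms}\label{sec-dilog}

\begin{lemma}\label{k2}
An element of $P_2(\bar K)$ which is over $V_K$ belongs to $P_2(K)$.
\end{lemma}
\begin{proof}
By Matsumoto's theorem,
$\Lambda^2V_K/P_2(K)=C\otimes\big(K_2(K)/\{C^*,K^*\}\big)$. For a finite
extension $K'/K$, the transfer $K_2(K')\to K_2(K)$ sends $\{c,u\}$ to
$\{c,{\rm Norm}\,u\}$ when $c\in K^*$. Its composite with the natural map is
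multiplication by $[K':K]$ (see \cite[\S\S11, 14]{Mil}). Hence
$\Lambda^2V_K/P_2(K)\to\Lambda^2V_{K'}/P_2(K')$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dilog}]
By Lemmas \ref{exist} and \ref{shape}, $f$ has a symbol of order $2$ over
$V_{F^{\log}}$. It lies in $P_2(F^{\log})$ by Lemma \ref{k2}. The remaining
claims follow from Lemma \ref{indep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $W$ be sufficient and finite dimensional, and let $h=h_1,\dots,h_r$ be the
conjugates of $h$ over $F$. Take a normal affine variety over $C$, with
function field inside $\bar F$, on which all $h_i$ and all $h-h_i$, $i>1$, are
units, and such that $W$ lies in the span of classes of units. Let $1/c$ be a
value of $h$ on this variety. The order along a component of the divisor
$ch=1$ gives a functional $\nu$, which we extend to $V_{\bar F}$. It vanishes
on $W$, on all $[h_i]$ and on $[1-ch_i]$ for $i>1$, but not on $[1-ch]$.

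We have $\log h\in F(h)$, by the trace argument used above. Put
$$
f={\rm Tr}_{F(h)/F}\Big(\frac{D(1-ch)}{1-ch}\log(h)^{n-1}\Big).
$$
This element has an integral of order $n$, and a symbol whose component of
order $n$ is $(n-1)!\sum\{ch_i\}_n$. Since $\iota_\nu$ kills $N$, for every
symbol $\sigma$ of $f$ the form $\iota_\nu\sigma_n$ is a nonzero multiple of
$[h]^{n-2}\delta[h]$. If some symbol lies in $P(K)$, then $[h]\in V_K$, so a
positive power of $h$ lies in $K$.
\end{proof}

For an example take
$$
h=\frac{1+\sqrt x}{1-\sqrt x},\qquad t=\sqrt x\,\log h,\qquad
Dt=\frac t{2x}+\frac1{1-x},\qquad F=\CC(x,t).
$$
The conjugate of $h$ is $1/h$, so no positive power of $h$ lies in $F$. Since
$F(\sqrt x)$ is elementary, $N=0$. The proof works with $n=2$, $c=-1/3$ and
the order at $\sqrt x=2$. It gives $f=D(t^2/2x)-2t/(x(4-x))$. Therefore
$$
\int\log\frac{1+\sqrt x}{1-\sqrt x}\;\frac{dx}{\sqrt x\,(4-x)}
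$$
is dilogarithmic and its integrand lies in $F$, but it cannot be written with
arguments in $F$.

Any finite group can occur in this way. Let $K/\CC(x)$ be a finite Galois
extension, and let the elements $[\gamma h]$, $\gamma\in\Gal(K/\CC(x))$, be
linearly independent. The group acts on the field obtained by adjoining the
$\log\gamma h$ to $K$. If $F$ is the fixed field, then every positive power of
$h$ generates the whole field over $F$.

\section{Polylogarithms of high order}

Let $X$ be a smooth affine variety over $C$ with function field $K$. Let
$V(X)\subset V_K$ be the span of the classes of units on $X$; it is finite
dimensional. Let $H(X)$ be the set of nonconstant $h$ such that $h$ and $1-h$
are units on $X$. Let $T_n$ be the space of elements of $P_n(\bar K)$ which are
over $V(X)$.

\begin{theorem}\label{stable}
The set $H(X)$ is finite, and for all sufficiently large $n$ the space $T_n$
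is spanned by the $\{h\}_n$ with $h\in H(X)$.
\end{theorem}

The finiteness of $H(X)$ is classical, but it also comes out of the proof. We
first show that a symbol remembers the constant factors which were discarded
in the definition of $V_K$.

\begin{lemma}\label{kappa}
Let $K$ be finitely generated over $C$ and let $a:\bar K^*\to(C,+)$ be a
homomorphism. There is a linear map $\kappa:P_2(\bar K)\to V_{\bar K}$ with
$$
\kappa\{h\}_2=a(h)[1-h]-a(1-h)[h].
$$
If $a$ is $\Gal(\bar K/K)$-invariant, then $\kappa$ maps forms over $V_K$ into
$V_K$, and forms over $V(X)$ into $V(X)$.
\end{lemma}
\begin{proof}
Let $\nu$ be a discrete valuation, trivial on $C$, of a finite extension $K'$
of $K$. Extend $a|_{C^*}$ to the multiplicative group of the residue field.
Compose it with the leading coefficient with respect to a local parameter,
and call the result $a_\nu$. Checking the four cases of Lemma \ref{spec} gives
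$a_\nu(h)\nu(1-h)=a_\nu(1-h)\nu(h)$. The difference $\phi=a-a_\nu$ is a
functional on $V_{K'}$, and
$$
\nu\big(a(h)[1-h]-a(1-h)[h]\big)=\iota_\nu\iota_\phi\{h\}_2 .
$$
The valuations separate the points of $V_{K'}$, so $\kappa$ is well defined.
If $a$ is invariant, then $\kappa$ is equivariant. If moreover $\sigma$ is over
$V(X)$, the formula shows that $\kappa\sigma\in V_K$ has order zero along
every divisor of $X$. So it lies in $V(X)$.
\end{proof}

Applying $\kappa$ to the bivectors of $\sigma\in P(\bar K)$ gives a $1$-form,
which we also denote by $\kappa\sigma$.

In the next two lemmas $C=\CC$, $V=V(X)$ and $s\in V-\{0\}$. Let $\EE_s$ be the
space of formal series $e^s\rho$, with $\rho$ a polynomial $2$-form over $V$,
all of whose homogeneous components lie in $P(\bar K)$. Let $\EE_s^1$ be the
space of series $\tau=e^s\rho$, with $\rho$ a polynomial $1$-form over $V$,
such that $\delta\tau\in\EE_s$. On both spaces $\partial_\phi-\phi(s)$ acts by
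differentiating $\rho$, so it is locally nilpotent. Fix a functional $\psi$
with $\psi(s)=1$. Then $\partial_\psi$ is bijective on both spaces and
preserves the degree of $\rho$.

Suppose that $X$ is a curve. Extend $\log|c|^2$ from $\CC^*$ to a homomorphism
$K^*\to\mathbb R$, and then by norms to an invariant homomorphism $a$ on
$\bar K^*$. We consider smooth functions and forms defined outside finite
subsets of finite covers of $X$. Put
$$
\ell[u]=\log|u|^2-a(u),\qquad [u]'=du/u,\qquad [u]''=d\bar u/\bar u,
$$
and extend these maps $\CC$-linearly to $V_{\bar K}$. Then $d\ell(v)=v'+v''$.
Integrating around points shows that $v''$ is exact only if $v=0$. For
$\tau=\sum p_j\delta w_j$ put $\tau(\lambda\ell)=\sum p_j(\lambda\ell)w_j'$.

\begin{lemma}\label{single}
Let $X$ be a curve and $(w_j)$ a basis of $V$. There is a linear map
$\tau\mapsto G_\tau$ from $\EE^1_s$ to $C^\infty(X)[[\lambda]]$ such that
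\begin{equation}\label{system}
dG_\tau=\lambda\sum_jG_{\partial_j\tau}\,w_j''+\tau(\lambda\ell)
+\zeta_\tau(\lambda)'',
\end{equation}
where $\zeta_\tau:\CC\to V$ is an entire function.
\end{lemma}
\begin{proof}
We start from a generating series of single-valued polylogarithms (compare
\cite{Zag,Bro}). For $|\lambda|<1$ put
$$
g(z,\lambda)=\bar z^{\lambda}\Big(\int_0^z\frac{t^\lambda\,dt}{t-1}
+\int_0^{\bar z}\frac{t^{-\lambda}\,dt}{t-1}\Big),
$$
using conjugate paths and branches. Expansion in series shows that $g$ is
single-valued near $0$. Going around $1$ from the segment $(0,1)$ changes the
two integrals by $2\pi i$ and $-2\pi i$. So $g$ is single-valued on
$\CC-\{0,1\}$, $g(z,0)=\log|1-z|^2$, and
$$
dg-\lambda g\frac{d\bar z}{\bar z}=|z|^{2\lambda}\frac{dz}{z-1}
+\frac{d\bar z}{\bar z-1}.
$$
For $h\in\bar K-\CC$ let $u=[h]$, $v=[1-h]$, $\alpha=a(h)$, $\beta=a(1-h)$.
Define $G^h_m$ by
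$$
\sum_{m\ge0}G^h_m\lambda^m=e^{-\lambda\alpha}g(h,\lambda)
+\beta\,\frac{e^{-\lambda\alpha}-1}{\lambda\alpha},
$$
where the fraction is $-1$ if $\alpha=0$. Then $G_0^h=\ell(v)$, and for $m\ge1$
\begin{equation}\label{Gm}
dG^h_m=G^h_{m-1}u''+\frac{\ell(u)^m}{m!}v'
+\frac{(-1)^m}{m!}\alpha^{m-1}(\alpha v-\beta u)''.
\end{equation}
Put $\Gamma\tau=\kappa(\delta\tau)$. This operator kills exact forms, and
$\Gamma\langle h\rangle_{m+1}=\alpha\langle h\rangle_m$ modulo exact forms.
Identifying a constant form $\delta w$ with $w$, we get
$\Gamma^m\langle h\rangle_{m+1}=\alpha^{m-1}(\alpha v-\beta u)$ for $m\ge1$.

A \emph{presentation} of degree $m$ is a formal sum $\xi=\sum d_i(h_i)+p$ with
$p\in S^{m+1}(V_{\bar K})$. Put
$$
\tau_\xi=\sum d_i\langle h_i\rangle_{m+1}+\delta p,\qquad
G(\xi)=\sum d_iG^{h_i}_m+p(\ell).
$$
For $m\ge1$, the sum $\partial_\phi\xi=\sum d_i\phi([h_i])(h_i)+\partial_\phi p$
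is a presentation of $\partial_\phi\tau_\xi$ of degree $m-1$. Extend $(w_j)$ to
a basis of $V_{\bar K}$. By \eqref{Gm},
\begin{equation}\label{Gxi}
dG(\xi)=\sum_jG(\partial_j\xi)w_j''+\tau_\xi(\ell)
+\frac{(-1)^m}{m!}(\Gamma^m\tau_\xi)'',
\end{equation}
where the first sum is omitted for $m=0$.

We claim that if $\tau_\xi=0$, then $G(\xi)$ is constant and, for $m\ge1$, all
$G(\partial_\phi\xi)$ vanish. For $m=0$ we have $G(\xi)=0$. For $m\ge1$ the
$G(\partial_j\xi)$ are constants $c_j$ by induction. By \eqref{Gxi} the form
$(\sum c_jw_j)''$ is exact, so all $c_j=0$. This proves the claim.

For $\tau\in\EE_s^1$ let $\xi_m$ be a presentation of the component of degree
$m+1$ of $\partial_\psi^{-1}\tau$. Put
$G_\tau=\sum_{m\ge0}G(\partial_\psi\xi_m)\lambda^m$. By the claim this does not
depend on the choices and is linear in $\tau$. Also
$G(\partial_j\partial_\psi\xi_m)$ is the coefficient of $\lambda^{m-1}$ in
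$G_{\partial_j\tau}$. So \eqref{Gxi} gives \eqref{system}, where $\zeta_\tau$ is
the component of degree $0$ of $e^{-\lambda\Gamma}\tau$. We have
$\Gamma(e^s\rho)=e^s\kappa(\delta s\wedge\rho+\delta\rho)$. By Lemma
\ref{kappa}, $\Gamma$ therefore preserves the finite dimensional subspaces of
$\EE^1_s$ in which $\deg\rho$ is bounded. Hence $\zeta_\tau$ is entire with
values in $V$.

Finally replace each coefficient of $G_\tau$ by its normalized trace to $X$.
This preserves \eqref{system}. By induction on the power of $\lambda$, the
differential of each coefficient extends to a smooth closed form on $X$. So
the coefficient extends smoothly across the finitely many omitted points.
\end{proof}

\begin{lemma}\label{local}
Let $X$ have any dimension and suppose that $\EE_s\ne0$. Then $s$ is a multiple
of $[h]$ for some $h\in K$ such that every element of $\EE_s$ is a finite sum
\begin{equation}\label{standard}
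e^s\sum_j s^j\,\delta s\wedge\delta\eta_j,\qquad \eta_j\in V\cap V_{\CC(h)}.
\end{equation}
\end{lemma}
\begin{proof}
By local nilpotence there is a nonzero element of $\EE_s$ with $\rho$ constant.
Being closed, it equals $e^s\delta s\wedge\delta\eta$ with $\eta\notin\CC s$.

\emph{Reduction to a curve.} Since $\dlog s\wedge\dlog\eta=0$, we have
$\dlog\eta=q\dlog s$ with $q\in K-\CC$, and then $dq\wedge\dlog s=0$. Let $k$ be
the algebraic closure of $\CC(q)$ in $\bar K$. By Lemma \ref{ros}, $s\in V_k$. We
show by induction on $\deg\rho$ that every $\sigma=e^s\rho\in\EE_s$ is over
$V_k$. For $\phi\in V_k^\perp$ the operator $\partial_\phi$ lowers $\deg\rho$. So
Lemma \ref{over}(b) handles the components of order at least $3$. For the
component of order $2$ apply this to $\partial_\psi^{-1}\sigma$. By Lemma
\ref{spec} all components lie in $P(k)$. Since $V_K\cap V_k=V_{K\cap k}$, we may
replace $X$ by a sufficiently small affine curve with function field
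$K\cap k$. (If \eqref{standard} is over the original space $V$, then
automatically $\eta_j\in V$.)

\emph{Continuation in $\lambda$.} Choose a loop in $X$ on which $s''$ has a
nonzero period $\varpi$, and put $e(\lambda)=\exp(-\lambda\varpi)-1$. Suppose
that $G\in C^\infty(X)[[\lambda]]$ satisfies $dG-\lambda Gs''=\Theta$. Integrating
along a freely homotopic loop based at $y$ gives
$$
e(\lambda)G(y)=\oint\exp\Big(-\lambda\int_ys''\Big)\Theta .
$$
So if $e^j\Theta$ is entire in $\lambda$, then so is $e^{j+1}G$, and the equation
holds for the meromorphic continuation. The zeros of $e$ are simple.

\emph{Simple poles.} Let $\tau=e^s\delta\eta\in\EE^1_s$ and $G=G_\tau$. Equation
\eqref{system} reads
$$
dG-\lambda Gs''=e^{\lambda\ell(s)}\eta'+\zeta_\tau(\lambda)''.
$$
So $G$ is meromorphic in $\lambda$ with at most simple poles. Put
$$
\Phi_\mu=e^{\mu\ell(s)}\operatorname{Res}_{\lambda=-\mu}G .
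$$
Taking residues in the equation gives $d\Phi_\mu=\mu\Phi_\mu s'$. Thus
$\Phi_\mu$ is holomorphic on $X$. If it is not zero, its logarithmic derivative
has only simple poles at the punctures, so $\Phi_\mu\in K^*$ and
$[\Phi_\mu]=\mu s$.

Consider a puncture at which $s'$ has residue $r\ne0$. Choose a coordinate $z$
with $s'=r\,dz/z$. Then $\ell(s)=r\log|z|^2+\varphi$ with $\varphi$
antiholomorphic. Write
$$
\eta'=\sum_{i\ge0}c_iz^i\frac{dz}z,\qquad
e^{-\lambda\varphi}\zeta_\tau(\lambda)''=
\sum_{i\ge0}\tilde c_i(\lambda)\bar z^i\frac{d\bar z}{\bar z},
$$
where the $\tilde c_i$ are entire. For $\lambda r\notin\mathbb Z$ the equation has
only one single-valued solution on a punctured disc. Hence
$$
G=e^{\lambda\ell(s)}\sum_{i\ge0}\frac{c_iz^i}{i+\lambda r}
+e^{\lambda\varphi}\sum_{i\ge0}\frac{\tilde c_i(\lambda)\bar z^i}{i-\lambda r},
$$
and therefore
\begin{equation}\label{residue}
\Phi_{i/r}=c_iz^i/r\qquad(i\ge1).
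\end{equation}
If $\eta\notin\CC s$, then some $c_i$ with $i\ge1$ is nonzero. So the line $\CC s$
contains the class of a nonconstant element of $K$. The classes of elements of
$K^*$ on this line form a cyclic group, since the order at our puncture embeds
them in $\mathbb Z$. Let $[h]$ be a generator, with $h$ scaled so that $a(h)=0$.
Rescaling $s$ only rescales the homogeneous components of elements of $\EE_s$.
So from now on we assume $s=[h]$, and then $e^{\ell(s)}=|h|^2$.

Now $\Phi_\mu=0$ unless $\mu\in\mathbb Z$, and $\Phi_m=b_m(\eta)h^m$ with constants
$b_m(\eta)$. By \eqref{residue}, near \emph{every} zero of $h$
\begin{equation}\label{expansion}
q=\eta'/s'={\rm const}+\sum_{m\ge1}b_m(\eta)h^m .
\end{equation}
So $dq/dh$ is constant on the fibres of $h$ over small nonzero values, and
therefore lies in $\CC(h)$. Then $q$ differs by a constant from its normalized
trace to $\CC(h)$, so $q\in\CC(h)$. Thus $\eta'$ equals its own normalized trace,
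which gives $\eta\in V_{\CC(h)}$.

Let $\EE^0\subset\EE_s$ consist of the elements killed by all $\partial_\phi$ with
$\phi(s)=0$. For $\sigma\in\EE^0$ closedness says that
$\delta s\wedge\partial_\psi\sigma=0$, hence $\delta s\wedge\sigma=0$. So
$\sigma=e^s\sum s^j\delta s\wedge\delta\eta_j$ with $\eta_j\in V$. Applying a power
of $\partial_\psi-1$ shows that $e^s\delta\eta_j\in\EE_s^1$ for the largest $j$, so
that $\eta_j\in V_{\CC(h)}$. The top term then lies in $\EE^0$, and we can subtract
it and continue. Hence all elements of $\EE^0$ have the form \eqref{standard}.
Moreover $\EE^0$ is stable under multiplication by $s$, and $\partial_\psi-1$ maps
it onto itself.

\emph{Double poles.} It remains to show that $\EE_s=\EE^0$. Otherwise take
$\sigma\notin\EE^0$ with $\deg\rho$ minimal. Then
$(\partial_\phi-\phi(s))\sigma\in\EE^0$ for all $\phi$. Subtracting an element of
$\EE^0$ we may assume that $\partial_\psi\sigma=\sigma$. Complete $s$ to a basis of
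$V$ by elements $w_j\in\ker\psi$. Then
$\partial_j\sigma=e^s\delta s\wedge\delta\eta_j$, with $\eta_j\in\ker\psi$ not all
zero. The form $\tau=\iota_\psi\sigma$ satisfies $\delta\tau=\sigma$,
$\partial_\psi\tau=\tau$ and $\partial_j\tau=e^s\delta\eta_j$. By \eqref{system},
$$
dG_\tau-\lambda G_\tau s''=\lambda\sum_jG_{\partial_j\tau}w_j''
+(\text{terms entire in }\lambda).
$$
So $G_\tau$ has at most double poles. For $m\ge1$ the residue of
$G_{\partial_j\tau}$ at $\lambda=-m$ is $b_m(\eta_j)\bar h^{-m}$. Let
$A_2(\lambda+m)^{-2}+A_1(\lambda+m)^{-1}$ be the polar part of $\bar h^mG_\tau$.
Comparing polar parts gives
$$
dA_2=0,\qquad dA_1=\Big(A_2s-m\sum_jb_m(\eta_j)w_j\Big)''.
$$
Since the last form is exact, all $b_m(\eta_j)$ vanish. By \eqref{expansion} each
$\eta_j$ is a multiple of $s$, hence zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
First let $C=\CC$. The space $T=\bigoplus T_n\subset S(V)\otimes\Lambda^2V$ is stable
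under all $\partial_\phi$. So its graded dual $M$ is a finitely generated module
over the ring $S(V^*)$ of polynomial functions on $V$. Linear functionals on $M$
are formal series with components in the $T_n$. Let $\mathfrak m_s$ be the maximal
ideal of a point $s\ne0$. A series kills $\mathfrak m_s^jM$ for some $j$ exactly
when it lies in $\EE_s$.

Let $T^0\subset T$ be spanned by all $\{h\}_n$ with $h\in H(X)$. Its annihilator
$J\subset M$ is a graded submodule. In \eqref{standard} the function $h$ is a unit,
and $\eta_j$ is a combination of $[h]$ and of classes $[1-ch]$. Since $\eta_j\in V$,
only those $c$ occur for which $h$ omits the value $1/c$ on $X$, that is, for
which $ch\in H(X)$. So $\EE_s$ kills $J$, and
$J\subset\bigcap_j\mathfrak m_s^jM$. By Krull's intersection theorem the
localization of $J$ at $s$ is zero. Thus $J$ is supported at the origin and is
finite dimensional. This means that $T_n=T_n^0$ for large $n$.

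The support of $M$ is Zariski closed. By Lemma \ref{local} it is covered by
countably many lines, hence by finitely many. It contains $[h]$ for every
$h\in H(X)$. The elements of $H(X)$ on one line have the form $ch_0^j$ for a fixed
$h_0$. As $h_0$ omits only finitely many values, only finitely many pairs $(c,j)$
occur. So $H(X)$ is finite.

Now let $C$ be arbitrary. All our spaces of forms are defined over $\mathbb Q$.
Choose a countable algebraically closed $C_0\subset C$ such that $X$ is defined
over $C_0$, and the arguments needed to express bases of all $T_n$ are algebraic
over $C_0(X)$. Embed $C_0$ in $\CC$. The group of units modulo constants does not
change under extension of an algebraically closed ground field. Neither does
$H(X)$, because $h/(h-1)$ is the ratio of $\dlog[1-h]$ and $\dlog[h]$. So the
result over $\CC$ implies the result over $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
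Choose a finite dimensional sufficient $W$ and a finite extension $F'$ of $F$ with
$W\subset V_{F'}$. For a polylogarithmic extension of $C(x)$ we can take $F'=F$. By
Lemma \ref{alphabet} there is a smooth affine model $X$ of $F'$ such that every
$f\in R$ with a polylogarithmic integral has a symbol in $T=\bigoplus T_n$. Take
$H=H(X)$, and let Theorem \ref{stable} hold for $n\ge n_0$. Let $H_0$ consist of the
arguments needed to express bases of the finite dimensional spaces $T_n$,
$n<n_0$. This gives the required formula.

The pairs $(f,\sigma)$, with $f\in R$ and $\sigma\in T$ a symbol of $f$, form a
vector space. The condition $\sigma\in T^0$ defines a subspace of finite
codimension. Projecting to $f$ gives the last claim.
\end{proof}

\section{Trilogarithms}

Following \cite{Gon}, call an element of $\BB(K)\otimes K^*$ a \emph{cocycle} if it
is killed by the map $(h)\otimes u\mapsto h\wedge(1-h)\wedge u$ to
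$\Lambda^3(C\otimes K^*)$. Call it a \emph{coboundary} if it is a combination of
elements $(h)\otimes h$. Let $\HH(K)$ be the space of cocycles modulo coboundaries.
The residue at a discrete valuation $\nu$ sends $(h)\otimes u$ to $\nu(u)(\bar h)$,
where $\bar h$ is the value of $h$ and $(0)=(1)=(\infty)=0$. We need three known
facts.
\begin{itemize}
\item[(R1)] $Z(k)\to Z(k(t))$ is an isomorphism (Suslin \cite{Sus91}; see
\cite[Section 4.2]{Rud}).
\item[(R2)] The residues at the closed points $p$ of the affine line give an exact
sequence $0\to\HH(k)\to\HH(k(t))\to\bigoplus_pZ(k(p))\to0$
\cite[Theorem 1.2]{Rud}.
\item[(R3)] For a finite extension $K'/K$ there is a norm $\HH(K')\to\HH(K)$ whose
composite with the natural map is $[K':K]$ \cite[Corollary 1.3]{Rud}. So
$\HH(K)\to\HH(K')$ is injective.
\end{itemize}
Put $\chi((h)\otimes u)=[u]\{h\}_2$. This map sends the coboundaries onto $P_3(K)$.

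\begin{lemma}\label{kernel}
For $K$ finitely generated over $C$, the kernel of the map $\BB(K)\to P_2(K)$,
$(h)\mapsto\{h\}_2$, is the sum of $Z(K)$ and the image of $\BB(C)$.
\end{lemma}
\begin{proof}
Let $\sum d_i\{h_i\}_2=0$ and $y=\sum d_i\,h_i\wedge(1-h_i)$. By Lemma \ref{kappa},
the contraction of $y$ with any homomorphism $a$ vanishes in $V_K$. So
$y\in\Lambda^2(C\otimes C^*)$. Then $y=\lc y$, and by Lemma \ref{spec} this is the
image of an element of $\BB(C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trilog}]
Say that $K$ has \emph{descent} if every element of $P_3(\bar K)$ over $V_K$ lies in
$P_3(K)$. Clearly (a) implies (b).

Assume (c). By Lemmas \ref{exist}, \ref{shape} and \ref{k2}, (a) will follow if
every finitely generated $K$ has descent. Let $\sigma=\sum d_i\{h_i\}_3$ be over
$V_K$, with the $h_i$ in a finite Galois extension $K'$. After averaging, the
coboundary $\eta=\sum d_i(h_i)\otimes h_i$ is invariant. Let $\phi:\bar K^*\to C$ be
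a homomorphism and let $a$ be the invariant extension of $\phi|_{K^*}$. Then
$$
\sum d_i\phi(h_i)\{h_i\}_2=\partial_{\phi-a}\sigma+\delta\kappa\sigma .
$$
This form is over $V_K$ by Lemma \ref{kappa}, so it lies in $P_2(K)$ by Lemma
\ref{k2}. By Lemma \ref{kernel} and (c), $(1\otimes\phi)\eta$ comes from $\BB(K)$.
As $\phi$ is arbitrary, $\eta$ comes from $\BB(K)\otimes K'^*$. By averaging it comes
from some $\eta_1\in\BB(K)\otimes K^*$. This is a cocycle which becomes a coboundary
over $K'$. By (R3) it is a coboundary, so $\sigma=\chi(\eta_1)\in P_3(K)$.

Assume (b). We first show that $K=C(x_1,\dots,x_m)$ has descent. Make $K$ an
elementary field by putting $x_1=x$ and $x_j=\exp(x^j)$ for $j\ge2$. Let
$\delta\tau\in P_3(\bar K)$, with $\tau$ over the span of finitely many $[u_i]$,
$u_i\in K$. Let $F=K(\log u_1,\log u_2,\dots)$. A logarithm which is algebraic over
the preceding field lies in it. So $F$ can be built without algebraic steps and is
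purely transcendental over $K$. The element $\Psi(\tau)\in F$ has an integral of
order $3$. Its only symbol is $\delta\tau$, since $N=0$ by Lemma \ref{indep}(c). So
(b) gives $\delta\tau\in P_3(F)$, and Lemma \ref{spec} gives $\delta\tau\in P_3(K)$.

It is enough to prove (c) for a finitely generated field. Write it as $k(\alpha)$,
with $k$ purely transcendental over $C$ and $\alpha$ algebraic over $k$. Let $\nu$
be the valuation of $k(t)$ given by the minimal polynomial of $\alpha$, and let
$\epsilon\in Z(k(\alpha))$. By (R2) there is a cocycle $\eta$ over $k(t)$ with
residue $\epsilon$ at $\nu$ and with no other residues on the affine line. Over
$\bar k(t)$ consider the cocycle
$$
\eta-\sum_\gamma\gamma\epsilon\otimes(t-\gamma\alpha),
$$
where $\gamma$ runs over the $k$-embeddings of $k(\alpha)$ in $\bar k$. It has no
residues on the affine line, so by (R2) it is cohomologous to a cocycle $\eta_0$ over
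$\bar k$. The map $\chi$ kills the sum over $\gamma$. Hence
$\chi(\eta)-\chi(\eta_0)\in P_3(\bar k(t))$. Let $\lc$ be the leading coefficient at
$t=0$. Applying $1-\lc$ we get
$$
\chi(\eta)-\lc\chi(\eta)\in P_3(\bar k(t)).
$$
This form is over $V_{k(t)}$. By descent it equals $\chi(\eta_1)$ for a coboundary
$\eta_1$ over $k(t)$. Thus $\chi(\eta-\eta_1)$ is over $V_k$ and is killed by
$\partial_\nu$. In other words $\beta=(1\otimes\nu)(\eta-\eta_1)$ maps to zero in
$P_2(k(t))$. By Lemma \ref{kernel} and (R1), $\beta$ comes from $\BB(C)$. The value of
$\beta$ at $\nu$ is the residue of $\eta-\eta_1$, which is $\epsilon$. So $\epsilon$
comes from $\BB(C)$. It comes from $Z(C)$, because $\Lambda^2(C\otimes C^*)$ embeds in
$\Lambda^2(C\otimes k(\alpha)^*)$.
\end{proof}

\section{Further remarks}

In practice the arguments of polylogarithms are sought among the solutions of the
unit equation, that is, in $H(X)$; see \cite[Section 5.2]{DGR}. Theorem \ref{stable}
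shows that in high orders this search misses nothing, even in comparison with
arbitrary algebraic arguments.

Here is a concrete consequence. Let $u,v$ be nonconstant algebraic functions of $x$
over $\CC$. Then
$$
\int\log(u)^n\,\frac{dv}{v}
$$
is polylogarithmic for infinitely many $n$ if and only if $v^m\in\CC(u^{1/m})$ for
some $m\ge1$ and some choice of the root. The condition is clearly sufficient.
Conversely, $N=0$ for the elementary field $\CC(x,u,v,\log u)$, so the only possible
symbol is $\delta([u]^n\delta[v])$. Suppose that it is a symbol for infinitely many
$n$. By Lemma \ref{spec} and differentiation, $e^s\delta s\wedge\delta[v]\in\EE_s$ for
$s=[u]$. Either this form is zero or Lemma \ref{local} applies, and in both cases the
condition follows.

Two limitations remain. The number $n_0$ comes from a Noetherian argument, and we
have no explicit bound for it. Also, for elementary $F$ we expect that $H_0$ can be
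chosen inside $F$. By Theorem \ref{trilog}, a proof of this would establish the
rigidity conjecture.

\begin{thebibliography}{99}

\bibitem{Ax} J. Ax, On Schanuel's conjectures, Ann. of Math. 93 (1971), 252--268.

\bibitem{Bad06} J. Baddoura, Integration in finite terms with elementary functions
and dilogarithms, J. Symbolic Comput. 41 (2006), 909--942.

\bibitem{Bad11} J. Baddoura, A note on symbolic integration with polylogarithms,
Mediterr. J. Math. 8 (2011), 229--241.

\bibitem{BCFN} D. Bl\'azquez-Sanz, G. Casale, J. Freitag, J. Nagloo, A differential
approach to Ax--Schanuel, I, arXiv:2102.03384.

\bibitem{Bro} F. Brown, Polylogarithmes multiples uniformes en une variable,
C. R. Math. Acad. Sci. Paris 338 (2004), 527--532.

\bibitem{CS} D. Cohen, H. Schenck, Chen ranks and resonance, Adv. Math. 285 (2015),
1--27.

\bibitem{DGR} C. Duhr, H. Gangl, J. R. Rhodes, From polygons and symbols to
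polylogarithmic functions, arXiv:1110.0458.

\bibitem{Gon} A. B. Goncharov, Geometry of configurations, polylogarithms, and
motivic cohomology, Adv. Math. 114 (1995), 197--318.

\bibitem{Heb} W. Hebisch, Integration in terms of polylogarithm, arXiv:1810.05865.

\bibitem{KS19} Y. Kaur, V. R. Srinivasan, Integration in finite terms with
dilogarithmic integrals, logarithmic integrals and error functions, J. Symbolic
Comput. 94 (2019), 210--233.

\bibitem{KS21} Y. Kaur, V. R. Srinivasan, Integration in finite terms: dilogarithmic
integrals, arXiv:2104.12504.

\bibitem{Mil} J. Milnor, Introduction to algebraic $K$-theory, Princeton University
Press 1971.

\bibitem{Neu} W. D. Neumann, Hilbert's 3rd problem and invariants of 3-manifolds,
Geom. Topol. Monogr. 1 (1998), 383--411.

\bibitem{Ros} M. Rosenlicht, On Liouville's theory of elementary functions, Pacific
J. Math. 65 (1976), 485--492.

\bibitem{Rud} D. Rudenko, The strong Suslin reciprocity law, Compos. Math. 157
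(2021), 649--676; arXiv:1511.00520.

\bibitem{Sus86} A. A. Suslin, Algebraic $K$-theory of fields, Proceedings of the
International Congress of Mathematicians (Berkeley 1986), 222--244.

\bibitem{Sus91} A. A. Suslin, $K_3$ of a field, and the Bloch group, Proc. Steklov
Inst. Math. 183 (1991), 217--239.

\bibitem{Zag} D. Zagier, Polylogarithms, Dedekind zeta functions and the algebraic
$K$-theory of fields, in: Arithmetic algebraic geometry, Progr. Math. 89,
Birkh\"auser 1991, 391--430.

\end{thebibliography}
\end{document}
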